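\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathscr L}
\newcommand{\ind}{\mathbf 1}

\title[Average-weight percolation by depth-first search]{Average-weight percolation on the complete graph by depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights with mean $n$. A\"id\'ekon and Hu \cite{AH} found the sharp asymptotics of the length of the longest path with average weight at most $p$, for $p$ close to the critical value $\frac1e$. We give a short and self-contained proof of their two theorems. It rests on one explicit function, an exponential times a sine, which is used in a first moment estimate for the upper bounds and in a depth-first search for the lower bounds.
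\end{abstract}

\subjclass[2020]{60C05, 05C80, 60J80}
\keywords{Average-weight percolation, depth-first search, supermartingale.}

\maketitle

\section{Introduction}

Let $K_n$ be the complete graph on $\{1,\ldots,n\}$. We use the normalization of \cite{AH}, which puts the critical point at $0$: the non-oriented edges carry independent labels $X(u,v)$, each with the law of
\[
X=ne\,\mathrm{Exp}(1)-1,
\]
where $\mathrm{Exp}(1)$ is exponential with mean $1$. Let $\mathcal P_\ell$ be the set of paths of length $\ell$, that is, of sequences of vertices $\gamma=(\gamma_0,\ldots,\gamma_\ell)$ in which consecutive vertices form $\ell$ distinct edges. Put
\[
S_j(\gamma):=\sum_{i=1}^j X(\gamma_{i-1},\gamma_i),\qquad 0\le j\le \ell .
\]
The object of study is
\[
\LL(n,\lambda):=\max\{\ell\ge 0\colon S_\ell(\gamma)\le\lambda\ell\ \text{ for some }\gamma\in\mathcal P_\ell\}.
\]
The paths that we construct are self-avoiding, so all the results below remain true if vertices may not be repeated.

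Aldous \cite{aldous} showed that $\LL(n,\lambda)$ is sublinear in $n$ for $\lambda<0$ and linear for $\lambda>0$. Ding \cite{ding} studied the scale $\lambda=\alpha/\ln^2n$, where he found a length of order $\ln^3n$ for $\alpha$ below a small positive constant, and of at least $n^{1/4}$ for large $\alpha$. For small fixed $\lambda>0$, Ding and Goswami \cite{DG} proved that $\ln(n/\LL(n,\lambda))$ is of order $\lambda^{-1/2}$. The exact constants were obtained by A\"id\'ekon and Hu \cite[Theorems 1.1 and 1.2]{AH}. The purpose of this paper is to give a simpler proof of their results, which read as follows.

\begin{theorem}\label{t:1}
For every $\alpha<\frac{\pi^2}{2}$,
\[
\frac1{\ln^3n}\,\LL\Big(n,\frac{\alpha}{\ln^2n}\Big)\longrightarrow\frac1{\frac{\pi^2}2-\alpha}\qquad\text{in probability as }n\to\infty .
\]
\end{theorem}

\begin{theorem}\label{t:2}
Suppose that for every $\varepsilon>0$ we are given a sequence $(\beta_n)$ in $(0,\varepsilon)$ satisfying $\liminf_{n\to\infty}\frac{\sqrt{2\beta_n}}{\pi}\ln n>1$. Then, for every $a>0$,
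\[
\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}\PP\Big(ne^{-(1+a)\frac{\pi}{\sqrt{2\beta_n}}}\le\LL(n,\beta_n)\le ne^{-(1-a)\frac{\pi}{\sqrt{2\beta_n}}}\Big)=1 .
\]
\end{theorem}

The proof gives a little more than Theorem \ref{t:2}. If $\lambda>0$ is small enough, $\Delta:=\pi/\sqrt{2\lambda}$ and $n\ge\Delta^6e^\Delta$, then
\begin{align}
\E[\LL(n,\lambda)]&\le150\,\Delta^4ne^{-\Delta},\label{e:up}\\
\PP\big(\LL(n,\lambda)<\lfloor\Delta^{-6}ne^{-\Delta}\rfloor\big)&\le\exp(-\Delta^{-9}ne^{-\Delta}).\label{e:low}
\end{align}
Thus the error factors $e^{\pm a\Delta}$ can be replaced by powers of $\Delta$.

\bigskip

The proof in \cite{AH} goes through Mogulskii's small deviation theorem, a second moment analysis of branching random walks with selection, and a coupling of these with an exploration of $K_n$. None of this is needed here. We fix a slope $\beta$ and call height of a path the amount, suitably scaled, by which its weight lies below the line of slope $\beta$. For paths whose height is confined to $[0,D]$, there is a critical slope $b_D\sim\frac{\pi^2}{2D^2}$, at which an explicit function of the height is almost harmonic.

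For the upper bounds, we take $\beta=b_D$. The expected number of paths that climb across the strip is then $O(ne^{-D})$, all lengths together. A path with average weight at most $\lambda<b_D$ gains height linearly, so it contains a number of such climbs proportional to its length. Both upper bounds follow at once.

For the lower bounds, we take $\beta$ slightly above the critical slope and run a depth-first search inside the strip. When each vertex is weighted by the explicit function of its height, the search finds more weight than it uses up. The surplus can only be held by the current path or by vertices at the maximal allowed depth, so there are many deep vertices. This gives Theorem \ref{t:2}. For Theorem \ref{t:1}, a first moment bound shows in addition that one of the paths found rises close to the top of the strip at the right time.

\bigskip

Several ingredients come from earlier work. Counting subpaths along which the weight drops sharply is an idea used in \cite{ding,DG,DSW,AH}. In \cite{DG,DSW,AH} it is combined with a separate estimate for long paths with few drops, which our choice of slope makes unnecessary. Ding, Sun and Wilson \cite{DSW}, who met the value $\frac{\pi^2}{2\ln^2n}$ in the problem of the minimum mean-weight cycle, analysed the principal eigenfunction of the relevant random walk killed outside an interval. Our Lemma \ref{l:F} is an elementary substitute for that analysis. It is the analogue of the exponential-sine martingale that is classical for branching Brownian motion with absorption \cite{kesten,BBS}. Depth-first search was used to find long paths in random graphs by Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and we follow the edge-by-edge version of Krivelevich and Sudakov \cite{KS}. Pemantle \cite{pemantle} used it with a linear barrier to find nearly optimal paths in a tree. Weighting an exploration by an eigenvector, and controlling it by an exponential supermartingale, appears in the work of Christoph, Morawski and Wigderson \cite{CMW} on percolation on finite graphs. No result of these papers is used in the proofs.

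\bigskip

The upper bounds are proved in Section \ref{s:upper} and the lower bounds in Section \ref{s:lower}. Section \ref{s:F} contains the computation behind Lemma \ref{l:F}, on which both rely.

\section{Proofs of the upper bounds in Theorems \ref{t:1} and \ref{t:2}}\label{s:upper}

Given a slope $\beta>0$, define the \emph{height} of a path $\gamma$ at time $j$ by
\[
H_j(\gamma):=\frac{\beta j-S_j(\gamma)}{1+\beta}.
\]
For a fixed path, the increments of the height are independent, with density
\begin{equation}\label{e:density}
p(x)=\frac{1+\beta}{en}\exp\Big(-\frac{(1+\beta)(1-x)}{en}\Big)\ind_{\{x\le1\}}.
\end{equation}
In particular, they are at most $1$. Let $(H_j)_{j\ge0}$ be the random walk with step density $p$ and $H_0=0$. As $\#\mathcal P_\ell\le n^{\ell+1}$, every measurable $f\ge0$ satisfies
\begin{equation}\label{e:first}
\E\Big[\sum_{\gamma\in\mathcal P_\ell}f(H_1(\gamma),\ldots,H_\ell(\gamma))\Big]\le n^{\ell+1}\,\E[f(H_1,\ldots,H_\ell)].
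\end{equation}

The next lemma is proved in Section \ref{s:F}.

\begin{lemma}\label{l:F}
For every large enough real $D$, there are a number
\begin{equation}\label{e:b}
b_D=\frac{\pi^2}{2(D+2)^2}+O(D^{-4})
\end{equation}
and a continuous function $F_D\colon[0,D+1]\to[0,\infty)$ such that:
\begin{itemize}
\item[(i)] $\displaystyle\frac{1+b_D}{e}\int_0^{y+1}F_D(x)\,dx=F_D(y)$ for $y\in[0,D]$;
\item[(ii)] $F_D$ increases on $[0,D]$ and decreases on $[D,D+1]$, with $F_D(0)=1$ and $F_D(D)\le e^D$;
\item[(iii)] $e^{y-1}\le F_D(y)\le De^y$ for $y\in[0,D]$.
\end{itemize}
\end{lemma}

Since $p(x)\le\frac{1+\beta}{en}\ind_{\{x\le 1\}}$, property (i) gives, for $y\in[0,D]$,
\begin{equation}\label{e:step}
n\,\E\big[F_D(y+H_1)\ind_{\{y+H_1\in[0,D]\}}\big]\le\rho_DF_D(y),\qquad\text{where }\rho_D:=\frac{1+\beta}{1+b_D}.
\end{equation}

In the rest of this section, $D$ is large and $\beta=b_D$, so that $\rho_D=1$. Call $\gamma\in\mathcal P_k$ a \emph{climb} if $H_j(\gamma)\in[0,D-1)$ for all $j<k$ and $H_k(\gamma)\ge D-1$. Let $N$ be the total number of climbs in $K_n$, of all lengths $k\ge1$.

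\begin{lemma}\label{l:climb}
We have $\E[N]\le ne^{2-D}$. Moreover, for every $\lambda<b_D$,
\begin{equation}\label{e:det}
\LL(n,\lambda)\le\frac{(1+b_D)D}{b_D-\lambda}\,(N+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_k:=\{H_j\in[0,D-1)\text{ for all }j\le k\}$ and $B_k:=A_{k-1}\cap\{H_k\ge D-1\}$, and set
\[
u_k:=n^k\,\E[F_D(H_k)\ind_{A_k}],\qquad v_k:=n^k\,\E[F_D(H_k)\ind_{B_k}].
\]
The events $A_k$ and $B_k$ partition $A_{k-1}\cap\{H_k\in[0,D]\}$. Hence \eqref{e:step} yields $u_k+v_k\le u_{k-1}$, and so $\sum_{k\ge1}v_k\le u_0=1$. On $B_k$ we have $F_D(H_k)\ge e^{D-2}$ by (iii). By \eqref{e:first},
\[
\E[N]\le\sum_{k\ge1}n^{k+1}\PP(B_k)\le ne^{2-D}.
\]

Now let $\gamma\in\mathcal P_\ell$. Consider the first time $j$, if there is one, at which $H_j(\gamma)$ exceeds $\min_{i\le j}H_i(\gamma)$ by at least $D-1$. If the minimum is attained at $i$, then $(\gamma_i,\ldots,\gamma_j)$ is a climb, and $H_j(\gamma)\le H_j(\gamma)-H_i(\gamma)<D$. Cut $\gamma$ at time $j$ and repeat with the remaining path, until no such time exists. Each piece, including the last one, gains a height less than $D$. Each piece but the last contains a climb, and these climbs are distinct because they are edge-disjoint. Therefore $H_\ell(\gamma)\le D(N+1)$. On the other hand, $S_\ell(\gamma)\le\lambda\ell$ implies $H_\ell(\gamma)\ge\frac{b_D-\lambda}{1+b_D}\ell$. This proves \eqref{e:det}.
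\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:1}]
Take $\lambda=\alpha/\ln^2n$ and $D=\ln n+\ln\ln n$. Then $\PP(N\ge1)\le e^2/\ln n$, and $b_D-\lambda\sim(\frac{\pi^2}2-\alpha)/\ln^2n$ by \eqref{e:b}. On $\{N=0\}$, the right-hand side of \eqref{e:det} is $(1+o(1))\ln^3n/(\frac{\pi^2}2-\alpha)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:2}]
Let $\lambda=\frac{\pi^2}{2\Delta^2}$ with $\Delta$ large, and take $D=\Delta-3$. By \eqref{e:b}, $b_D-\lambda=\pi^2\Delta^{-3}+O(\Delta^{-4})$. Lemma \ref{l:climb} thus gives $\E[\LL(n,\lambda)]\le\Delta^4(1+e^5ne^{-\Delta})$, which implies \eqref{e:up}.

Put $\Delta_n:=\pi/\sqrt{2\beta_n}$. The assumptions of Theorem \ref{t:2} say that, for some $\delta>0$ depending on the sequence and for all large $n$,
\begin{equation}\label{e:range}
\pi/\sqrt{2\varepsilon}<\Delta_n\le(1-\delta)\ln n .
\end{equation}
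So \eqref{e:up} applies to $\lambda=\beta_n$ when $\varepsilon$ is small and $n$ is large. By Markov's inequality,
\[
\limsup_{n\to\infty}\PP\big(\LL(n,\beta_n)>ne^{-(1-a)\Delta_n}\big)\le\sup_{\Delta\ge\pi/\sqrt{2\varepsilon}}150\,\Delta^4e^{-a\Delta},
\]
which tends to $0$ with $\varepsilon$.
\end{proof}

\section{Proofs of the lower bounds}\label{s:lower}

Throughout this section, $\Delta$ is larger than a suitable absolute constant, and
\[
\beta:=\frac{\pi^2}{2\Delta^2},\qquad\eta:=\Delta^{-3},\qquad I:=[0,\Delta+1].
\]
Heights and the ratios $\rho_D$ refer to this slope. By \eqref{e:b},
\begin{equation}\label{e:rho}
\rho_\Delta=1+2\pi^2\Delta^{-3}+O(\Delta^{-4})\ge1+10\eta .
\end{equation}
Define $h(y):=F_\Delta(\min(y,\Delta))$ for $y\in I$, and $h(y):=0$ for $y\notin I$. By Lemma \ref{l:F} (ii), we have $1\le h\le e^\Delta$ and $h\ge F_\Delta$ on $I$. Applying Lemma \ref{l:F} (i) at the point $\min(y,\Delta)$, we get
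\begin{equation}\label{e:sub}
\frac{1+\beta}{e}\int_0^{y+1}h(x)\,dx\ge\rho_\Delta h(y),\qquad y\in I.
\end{equation}

Let $\mathcal Q_\ell$ be the set of self-avoiding paths $\gamma\in\mathcal P_\ell$ with $H_j(\gamma)\in I$ for all $j\le\ell$, and let
\[
Z_\ell:=\sum_{\gamma\in\mathcal Q_\ell}h(H_\ell(\gamma)).
\]
Both lower bounds come from the following estimate.

\begin{proposition}\label{p:Z}
If $1\le\ell\le\Delta^{-6}ne^{-\Delta}$, then
\[
\PP\big(Z_\ell\le\Delta^{-6}n\big)\le\exp(-\Delta^{-9}ne^{-\Delta}).
\]
\end{proposition}

\subsection{A depth-first exploration of $K_n$: proof of Proposition \ref{p:Z}}

The assumption implies $n\ge\Delta^6e^\Delta$. Set $q:=\lceil\eta n\rceil$ and $m:=n-q$, so that $m\ge(1-2\eta)n$.

We discover vertices one at a time, and give each discovered vertex $v$ a depth and a height $y(v)\in I$. We keep a stack of vertices, empty at the start. The following step is repeated until $q$ vertices have been discovered.

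\begin{enumerate}
\item If the stack is empty, discover the smallest undiscovered vertex, give it depth $0$ and height $0$, and put it on the stack.
\item If the top vertex of the stack has depth $\ell$, or has already made $m$ tests, remove it from the stack.
\item Otherwise, the top vertex $v$ makes a \emph{test}. It picks the smallest undiscovered vertex $w$ that it has not yet tested, reveals $X(v,w)$, and proposes the height
\[
y':=y(v)+\frac{\beta-X(v,w)}{1+\beta}.
\]
If $y'\in I$, discover $w$, give it height $y'$ and depth one more than that of $v$, and put it on the stack.
\end{enumerate}

In (3), a vertex $w$ is available, since fewer than $q$ vertices are discovered and fewer than $m$ have been tested by $v$. The label $X(v,w)$ has not been revealed before, because an undiscovered vertex has made no test. Hence, given the past, $y'$ has the law of $y(v)+H_1$. At all times, the stack is a self-avoiding path whose heights are those given to its vertices. In particular, every vertex $v$ of depth $\ell$ is the endpoint of some $\gamma\in\mathcal Q_\ell$ with $H_\ell(\gamma)=y(v)$.

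Let $\tau\le qm$ be the total number of tests. For the $i$-th test, write $y_i$ for the height of the testing vertex and $y_i'$ for the proposed height. We bound
\[
G:=\sum_{i=1}^\tau\frac{h(y_i)+5\eta}{m}-\sum_{i=1}^\tau h(y_i')
\]
from below deterministically, and from above in probability.

\medskip

\emph{Lower bound on $G$.} A vertex $v$ that has made $m$ tests contributes $h(y(v))+5\eta$ to the first sum. The second sum is at most the sum of $h(y(v))$ over the $q$ discovered vertices. Let $U$ be the set of discovered vertices that have made fewer than $m$ tests. Since $5\eta\le1\le h$ on $I$,
\[
G\ge5\eta q-\sum_{v\in U}\big(h(y(v))+5\eta\big)\ge5\eta^2n-2\sum_{v\in U}h(y(v)).
\]
A vertex of $U$ either has depth $\ell$, or is one of the at most $\ell$ vertices of smaller depth in the final stack. The last sum is therefore at most $Z_\ell+\ell e^\Delta\le Z_\ell+\eta^2n$. It follows that
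\begin{equation}\label{e:G}
G\ge\eta^2n\qquad\text{on the event }\{Z_\ell\le\eta^2n\}.
\end{equation}

\emph{Upper bound on $G$.} Let $s:=\eta e^{-\Delta}$. Then $0\le sh\le\eta$, so $1-e^{-sh}\ge(1-\eta)sh$. Also, since $n\ge\Delta^6e^\Delta$, the density \eqref{e:density} is at least $(1-\eta)\frac{1+\beta}{en}$ on $[-\Delta-1,1]$. Using \eqref{e:sub} and then \eqref{e:rho}, we obtain for $y\in I$
\begin{align*}
m\,\E\big[1-e^{-sh(y+H_1)}\big]
&\ge(1-2\eta)(1-\eta)^2\,s\,\frac{1+\beta}{e}\int_0^{y+1}h(x)\,dx\\
&\ge(1-4\eta)(1+10\eta)\,s\,h(y)\;\ge\;s\,(h(y)+5\eta).
\end{align*}
As $1-x\le e^{-x}$, this gives
\[
\E\Big[\exp\Big(s\,\frac{h(y)+5\eta}{m}-s\,h(y+H_1)\Big)\Big]\le1,\qquad y\in I.
\]
In other words, $e^{sG}$ is the final value of a nonnegative supermartingale, indexed by the tests and started from $1$. Hence $\E[e^{sG}]\le1$. By \eqref{e:G} and Markov's inequality,
\[
\PP(Z_\ell\le\eta^2n)\le e^{-s\eta^2n}=\exp(-\Delta^{-9}ne^{-\Delta}),
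\]
which is the claim.\qed

\subsection{Lower bound in Theorem \ref{t:1}}

Let $\lambda=\alpha/\ln^2n$, and fix $t>0$ and $c$ such that $(\frac{\pi^2}2-\alpha)t<c<1$. We must show that $\LL(n,\lambda)\ge t\ln^3n$ with probability tending to $1$. Take
\[
\Delta:=\ln n-10\ln\ln n,\qquad L:=\lceil t\ln^3n\rceil,\qquad K:=\lceil\Delta^{5/2}\rceil,\qquad\ell:=L+K.
\]
Since $ne^{-\Delta}=\ln^{10}n$, Proposition \ref{p:Z} applies for large $n$, and $Z_\ell>\Delta^{-6}n$ with probability at least $1-\frac1n$.

Let $Z'$ be the part of the sum $Z_\ell$ that comes from paths with $H_j(\gamma)\le c\Delta$ for all $L\le j\le\ell$. By Lemma \ref{l:F} (iii), on $[0,c\Delta]$ we have
\[
h\le e\Delta\,F_{c\Delta}\qquad\text{and}\qquad F_{c\Delta}\le e\Delta\,F_{\Delta+1}.
\]
We use \eqref{e:first}, and then \eqref{e:step} backwards in time, first $K$ times with $D=c\Delta$ and then $L$ times with $D=\Delta+1$. This gives
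\[
\E[Z']\le n\,(e\Delta)^2\,\rho_{c\Delta}^{K}\,\rho_{\Delta+1}^{L}.
\]
By \eqref{e:b}, $\ln\rho_{\Delta+1}=O(\Delta^{-3})$ and $\ln\rho_{c\Delta}\sim-\frac{\pi^2}2(c^{-2}-1)\Delta^{-2}$. So $\rho_{\Delta+1}^L$ is bounded, while $\rho_{c\Delta}^K$ decays exponentially in $\sqrt\Delta$. Thus $\E[Z']=o(\Delta^{-6}n)$, and $Z'<Z_\ell$ with probability tending to $1$.

When $Z'<Z_\ell$, there are $\gamma\in\mathcal Q_\ell$ and $j\in[L,\ell]$ with $H_j(\gamma)>c\Delta$. For large $n$ we have $\beta>\lambda$, and therefore
\[
S_j(\gamma)-\lambda j\le(\beta-\lambda)\ell-c\Delta=\Big(\Big(\frac{\pi^2}2-\alpha\Big)t-c+o(1)\Big)\ln n<0 .
\]
Hence $\LL(n,\lambda)\ge j\ge L$.\qed

\subsection{Lower bound in Theorem \ref{t:2}}

Every $\gamma\in\mathcal Q_\ell$ has $H_\ell(\gamma)\ge0$, that is, $S_\ell(\gamma)\le\beta\ell$. So $Z_\ell>0$ implies $\LL(n,\beta)\ge\ell$, and Proposition \ref{p:Z} with $\ell=\lfloor\Delta^{-6}ne^{-\Delta}\rfloor$ gives \eqref{e:low}.

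Apply \eqref{e:low} to $\lambda=\beta_n$, with $\varepsilon$ small. By \eqref{e:range}, $\Delta_n^{-9}ne^{-\Delta_n}\ge n^\delta/\ln^9n\to\infty$. Hence, with probability tending to $1$ as $n\to\infty$,
\[
\LL(n,\beta_n)\ge\tfrac12\Delta_n^{-6}ne^{-\Delta_n}.
\]
Since $\Delta_n>\pi/\sqrt{2\varepsilon}$, the right-hand side is at least $ne^{-(1+a)\Delta_n}$ once $\varepsilon$ is small enough in terms of $a$.\qed

\section{Proof of Lemma \ref{l:F}}\label{s:F}

Let $\theta:=\frac{\pi}{D+2}$ and $\kappa:=\theta\cot\theta$. Define, for all real $y$,
\[
F(y):=e^{\kappa y}\,\frac{\sin(\theta(y+1))}{\sin\theta},\qquad\text{and}\qquad 1+b_D:=e^{1-\kappa}\frac{\theta}{\sin\theta}.
\]
The function $F$ is nonnegative on $[0,D+1]$, and we let $F_D$ be its restriction to this interval. The expansions $1-\kappa=\frac{\theta^2}3+O(\theta^4)$ and $\frac{\theta}{\sin\theta}=1+\frac{\theta^2}6+O(\theta^4)$ give $b_D=\frac{\theta^2}2+O(\theta^4)$, which is \eqref{e:b}.

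The identity $\kappa\sin x+\theta\cos x=\frac{\theta}{\sin\theta}\sin(x+\theta)$ shows that
\begin{equation}\label{e:delay}
F'(y)=\frac{1+b_D}{e}\,F(y+1).
\end{equation}
Integrating from $-1$, where $F$ vanishes, we get (i).

By \eqref{e:delay}, $F'(y)$ has the sign of $\sin(\theta(y+2))$, which is positive on $[0,D)$ and negative on $(D,D+1]$. Moreover, $F(0)=1$ and $F(D)=e^{\kappa D}\le e^D$. This is (ii).

Finally, for $y\in[0,D]$ we have $\theta(y+1)\in[\theta,\pi-\theta]$, so that $e^{\kappa y}\le F(y)\le e^{\kappa y}/\sin\theta$. For large $D$, we have $0\le(1-\kappa)D\le1$ and $1/\sin\theta\le D$, and (iii) follows.\qed

\end{document}
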